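\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\K}{\vec{K}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\eps}{\varepsilon}

\title{Immersions of complete digraphs in digraphs of large out-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gir\~ao and Hancock proved that, in a tournament, minimum out-degree $O(t)$ forces an immersion of the complete digraph on $t$ vertices. In arbitrary digraphs no function of $t$ is enough. Let $f(n,t)$ be the least minimum out-degree which forces such an immersion in every digraph on $n$ vertices. We show that $f(n,t)=(t-1+o(1))\log n/\log\log n$ for each fixed $t\ge 3$, and we find the asymptotics of $f(n,t)$ whenever $t\log t=o(\log n)$. The best previous upper bound was of order $\sqrt{t}\,n^{3/4}$. For all $n\ge 2t$ we prove that $f(n,t)$ lies between $ct\sqrt{\log(n/t)}$ and $Ct\log(n/t)$. In particular, $f(n,t)=O(t)$ exactly when $n=O(t)$.
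\end{abstract}

\section{Introduction}

An \emph{immersion} of a digraph $F$ in a digraph $D$ assigns distinct \emph{branch} vertices of $D$ to the vertices of $F$, and pairwise edge-disjoint directed paths, with the corresponding ends, to the edges of $F$. It is \emph{strong} if no path has a branch vertex in its interior. For undirected graphs, degree alone forces large complete immersions. DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar and Scheide~\cite{DDFMMS} showed that minimum degree $200t$ guarantees an immersion of $K_t$, and Gauthier, Le and Wollan~\cite{GLW} lowered this to $7t+7$.

Digraphs behave differently. Lochet~\cite{Lochet} proved that large minimum out-degree forces an immersion of a large transitive tournament. However, constructions going back to Thomassen~\cite{Thomassen} show that it does not force an immersion of $\K_3$, where $\K_t$ denotes the complete digraph on $t$ vertices. Positive results for $\K_t$ have therefore restricted the host. For Eulerian digraphs, DeVos, McDonald, Mohar and Scheide~\cite{DMMS} proved that minimum degree $t(t-1)$ suffices, and Gir\~ao and Letzter~\cite{GL} obtained a linear bound. Gir\~ao and Hancock~\cite{GH} showed that a tournament of minimum out-degree $59t$ contains a strong immersion of $\K_t$ whose paths have at most three edges.

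We ask what can be said with no restriction on the host. For $n\ge t$, let $f(n,t)$ be the least $d$ such that every $n$-vertex digraph of minimum out-degree at least $d$ contains an immersion of $\K_t$. Let $N(d,t)$ be the smallest order of a digraph of minimum out-degree at least $d$ with no such immersion. A new vertex with $d$ out-edges and no in-edges cannot be used in an immersion of $\K_t$, so $f(n,t)>d$ if and only if $n\ge N(d,t)$.

The known bounds are far apart. A construction in~\cite{DMMS} shows that $N(d,3)\le e\cdot d!$, so $f(n,3)$ is at least of order $\log n/\log\log n$. The best upper bound we know of is $f(n,t)\le\lceil\sqrt{8t}\,n^{3/4}\rceil$, which follows from a theorem of K\"uhn, Osthus and Young~\cite{KOY} on subdivisions. Our main result closes this gap and identifies the leading constant.

\begin{theorem}\label{thm:main}
For all $t\ge 3$ and $d\ge 12t^2$,
\[
(d/11)^{\frac{d-12t^2}{t-1}}\le N(d,t)\le (2d)^{\frac{d}{t-1}+2}.
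\]
Consequently, if $t=t(n)\ge 3$ and $t\log t=o(\log n)$, then
\[
f(n,t)=(1+o(1))\,\frac{(t-1)\log n}{\log(t\log n)}.
\]
\end{theorem}

The upper bound on $N(d,t)$ comes from a variant of the tree in~\cite{DMMS}.

\begin{observation}\label{obs:tree}
For all $d\ge t\ge 3$ we have $N(d,t)\le (2d)^{\frac{d}{t-1}+2}$.
\end{observation}

Take the complete $2d$-ary tree of depth $L=\lceil d/(t-1)\rceil$ and place $t-1$ vertices at each node. Each vertex sends an edge to all vertices at the proper ancestors of its node. At a node which is not a leaf, split the vertices into two groups of size at most $t-2$, and give each group $d$ of the children. Each vertex sends one edge to each child of its group. All out-degrees are at least $d$, and there are at most $2t(2d)^L\le(2d)^{L+1}$ vertices. At most $t-2$ edges enter the subtree rooted at any given node. In an immersion of $\K_t$, two branch vertices would lie at different nodes, and some such subtree would contain exactly one of them. This is impossible, as there are $t-1$ edge-disjoint paths from any branch vertex to any other.

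If we instead give each vertex its own $d$ children, then only one edge enters each proper subtree, and the order is at most $(td)^{d/(t-1)+2}$. Hence every fixed strongly $2$-edge-connected digraph on $t$ vertices has the same asymptotic threshold $(t-1+o(1))\log n/\log\log n$ as $\K_t$.

Tournaments have independence number one, and Theorem~\ref{thm:main} also tells us what happens as the independence number grows.

\begin{observation}
For fixed $t\ge3$ and $\alpha\to\infty$, the minimum out-degree forcing an immersion of $\K_t$ in digraphs of independence number at most $\alpha$ is $(t-1+o(1))\log\alpha/\log\log\alpha$.
\end{observation}

The lower bound holds because the independence number is at most the order. For the upper bound, pass to a minimal induced subdigraph of minimum out-degree at least $d$. Each of its vertices has an in-neighbour of out-degree exactly $d$. By Tur\'an's theorem at most $\alpha(2d+1)$ vertices have out-degree exactly $d$. So the subdigraph has at most $\alpha d(2d+1)$ vertices, and Theorem~\ref{thm:main} applies.

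Theorem~\ref{thm:main} needs out-degree at least quadratic in $t$, whereas the bound in~\cite{GH} is linear. Our second result covers all $n$ and $t$.

\begin{theorem}\label{thm:all}
There are constants $c,C>0$ such that, for all $t\ge3$ and $n\ge 2t$,
\[
ct\sqrt{\log(n/t)}\le f(n,t)\le Ct\log(n/t).
\]
Moreover, minimum out-degree at least $Ct\log(n/t)$ forces a strong immersion of $\K_t$.
\end{theorem}

Thus the linear bound for tournaments holds in all digraphs with $n=O(t)$, and fails as soon as $n/t\to\infty$. Taking $n=t^2$ also shows that the formula in Theorem~\ref{thm:main} does not hold for all $n$. We give no bound on the lengths of the paths, and blow-ups of long directed cycles show that they cannot be bounded in terms of $t$. Our results determine $f(n,t)$ up to a constant factor when $n\ge t^t$ or $n=O(t)$. In between they leave a gap of at most $O(\log t)$, which we have not been able to close.

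\subsection{Notation and organisation}

Digraphs are finite and have no loops or parallel edges, although a pair of opposite edges is allowed. A \emph{multidigraph} may have parallel edges. Paths are directed. For a vertex set $U$, we write $d_U^+(v)$ for the number of out-neighbours of $v$ in $U$. For disjoint vertex sets $X$ and $Y$, we write $e_G(X,Y)$ for the number of edges of $G$ from $X$ to $Y$. We set $\partial_G^+(X):=e_G(X,V(G)\setminus X)$ and $\partial_G^-(X):=e_G(V(G)\setminus X,X)$. Logarithms are to base $2$.

Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main} and Section~\ref{sec:all} that of Theorem~\ref{thm:all}. Open problems are collected in Section~\ref{sec:conc}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The plan is to show that every digraph with no immersion of $\K_t$ branches like the tree in Observation~\ref{obs:tree}. We pass to a minimal set $A$ which induces out-degree $d$, up to a small total error. In $A$ we find a vertex $z$ to which every other vertex has many edge-disjoint paths. If $z$ can send $t-1$ paths to each of $t-1$ other vertices, all edge-disjoint, then a theorem of Edmonds produces the immersion. Otherwise all but $h\le t-1$ vertices of $A$ are hidden from $z$ behind small cuts. The remaining $h$ vertices have about $hd$ out-edges, so there must be many such cuts. From them we extract many disjoint sets, each inducing out-degree $d-h$ up to a small error, and we repeat the argument in a small one.

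Minimal sets with few outgoing edges, together with the following theorem, were already used to find complete immersions in~\cite{DMMS}.

\begin{theorem}[Edmonds~\cite{Edmonds}]\label{thm:edmonds}
Let $r_1,\dots,r_m$ be vertices of a digraph $G$, not necessarily distinct. Suppose that $\partial_G^+(U)\ge|\{i:r_i\notin U\}|$ for every non-empty $U\subseteq V(G)$. Then $G$ has edge-disjoint spanning trees $T_1,\dots,T_m$ such that all edges of $T_i$ are directed towards $r_i$.
\end{theorem}

Our main tool turns overlapping sets which are hard to enter into disjoint sets which are hard to leave.

\begin{lemma}\label{lem:cover}
Let $G$ be a multidigraph with $V(G)=H\cup B$, where $H\cap B=\emptyset$ and $B\ne\emptyset$. Let $\mathcal X$ be a family of subsets of $B$ with union $B$, such that $\partial_G^-(X)\le r$ for all $X\in\mathcal X$. Then there are $m\ge1$ disjoint non-empty sets $Y_1,\dots,Y_m\subseteq B$ with
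\[
e_G(H,B)+\sum_{i=1}^m e_G(Y_i,B\setminus Y_i)\le rm.
\]
If $B\notin\mathcal X$, we may take $m\ge2$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_m$ be a minimal subfamily covering $B$, and put $Y_i:=X_i\setminus\bigcup_{j\ne i}X_j$. These sets are disjoint, and they are non-empty by minimality. An edge from $H$ to $B$ enters some $X_j$. If $uv$ is an edge from $Y_i$ to $B\setminus Y_i$, then $v\in X_j$ for some $j\ne i$, while $u\notin X_j$. So the left-hand side counts distinct edges, each of which enters one of $X_1,\dots,X_m$.
\end{proof}

Fix $t\ge3$ and a digraph $D$ with no immersion of $\K_t$. For an integer $d$ and $U\subseteq V(D)$, define
\[
\df_d(U):=\sum_{v\in U}\max\{0,\,d-d_U^+(v)\}.
\]
We call $U$ \emph{$d$-good} if it is non-empty and $\df_d(U)\le4t^2$.

Suppose that $H,Y_1,\dots,Y_m$ are disjoint subsets of $A$, with $|H|=h$. A vertex has at most $h$ out-neighbours in $H$, so
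\begin{equation}\label{eq:def}
\sum_{i=1}^m\df_{d-h}(Y_i)\le\df_d(A)+\sum_{i=1}^m e_D\bigl(Y_i,A\setminus(H\cup Y_i)\bigr).
\end{equation}

\begin{lemma}\label{lem:step}
Let $d\ge12t^2$ and let $A$ be $d$-good. Then, for some $h$ with $1\le h\le t-1$, there is a $(d-h)$-good set $Y$ with $|Y|\le\frac{4(t-1)}{hd}|A|$.
\end{lemma}

\begin{proof}
We may assume that no proper subset of $A$ is $d$-good, and that $V(D)=A$. The first claim is in the spirit of Mader's theorem~\cite{Mader} that large minimum out-degree forces two vertices joined by many edge-disjoint paths.

\begin{claim}\label{cl:sink}
There is a vertex $z$ such that $\partial_D^+(U)\ge t^2$ for every non-empty $U\subseteq A\setminus\{z\}$.
\end{claim}

\begin{proof}
If not, then by taking complements we see that every vertex lies in a set $X\subsetneq A$ with $\partial_D^-(X)\le t^2$. Apply Lemma~\ref{lem:cover} with $H=\emptyset$. We obtain $m\ge2$ disjoint non-empty sets $Y_i$ with $\sum_i\partial_D^+(Y_i)\le t^2m$. By \eqref{eq:def},
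\[
\sum_i\df_d(Y_i)\le4t^2+t^2m\le4t^2m.
\]
Hence some $Y_i$ is a $d$-good proper subset of $A$, a contradiction.
\end{proof}

Call $W\subseteq A\setminus\{z\}$ \emph{fed} if there is a family of edge-disjoint paths starting at $z$, with $t-1$ of them ending at each vertex of $W$. By Menger's theorem, $W$ is fed if and only if
\begin{equation}\label{eq:fed}
\partial_D^-(X)\ge(t-1)|X\cap W|\qquad\text{for all }X\subseteq A\setminus\{z\}.
\end{equation}

\begin{claim}\label{cl:fed}
Every fed set has at most $t-2$ vertices.
\end{claim}

\begin{proof}
Subsets of fed sets are fed, so suppose that $W$ is fed and $|W|=t-1$. Put $W':=W\cup\{z\}$. Every non-empty $U\subseteq A$ satisfies $\partial_D^+(U)\ge(t-1)|W'\setminus U|$. This follows from Claim~\ref{cl:sink} if $z\notin U$, and from \eqref{eq:fed} with $X=A\setminus U$ if $z\in U$. By Theorem~\ref{thm:edmonds}, there are $t(t-1)$ edge-disjoint spanning trees, with $t-1$ of them directed towards each vertex of $W'$. Give each ordered pair $(u,w)$ of distinct vertices of $W'$ its own tree directed towards $w$, and take the path from $u$ to $w$ in that tree. These paths form an immersion of $\K_t$, a contradiction.
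\end{proof}

Let $W$ be a maximal fed set, possibly empty, and let $\mathcal P$ be a family of paths witnessing that $W$ is fed. Note that $|\mathcal P|\le t^2$. Let $G$ be the multidigraph obtained from $D$ by reversing every edge used by $\mathcal P$.

Consider a set $X\subseteq A\setminus\{z\}$. A path of $\mathcal P$ which ends in $X$ enters $X$ once more than it leaves it. Every other path of $\mathcal P$ enters and leaves $X$ equally often. Therefore
\begin{equation}\label{eq:res}
\partial_G^-(X)=\partial_D^-(X)-(t-1)|X\cap W|
\qquad\text{and}\qquad
\partial_G^+(X)\ge\partial_D^+(X).
\end{equation}

Let $\mathcal X$ be the family of sets $X\subseteq A\setminus\{z\}$ with $\partial_G^-(X)\le t-2$. Let $B$ be its union, and put $H:=A\setminus B$ and $h:=|H|$. Clearly $z\in H$. If $v\in H\setminus(W\cup\{z\})$, then \eqref{eq:fed} and \eqref{eq:res} show that $W\cup\{v\}$ is fed, contrary to maximality. So $H\subseteq W\cup\{z\}$, and $1\le h\le t-1$ by Claim~\ref{cl:fed}.

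Since $A$ is $d$-good, we have $e_D(H,B)\ge hd-4t^2-h^2$. Applying \eqref{eq:res} to $B$ gives
\[
e_G(H,B)\ge hd-6t^2\ge hd/2 .
\]
In particular $B\ne\emptyset$. Lemma~\ref{lem:cover} now gives disjoint non-empty sets $Y_1,\dots,Y_m\subseteq B$ such that
\begin{equation}\label{eq:many}
m\ge\frac{hd}{2(t-1)}\ge6t
\qquad\text{and}\qquad
\sum_i e_G(Y_i,B\setminus Y_i)\le tm.
\end{equation}

It remains to transfer the last bound from $G$ to $D$. Let $m_i$ be the number of edges from $H$ to $Y_i$ used by $\mathcal P$. Each path has at most $h$ edges starting in $H$, so $\sum_i m_i\le t^3$. We have $e_G(Y_i,H)\le e_D(Y_i,H)+m_i$, and $\partial_D^+(Y_i)\le\partial_G^+(Y_i)$ by \eqref{eq:res}. Hence
\[
e_D(Y_i,B\setminus Y_i)\le e_G(Y_i,B\setminus Y_i)+m_i .
\]
Combining this with \eqref{eq:def} and \eqref{eq:many} yields
\[
\sum_i\df_{d-h}(Y_i)\le4t^2+tm+t^3\le2t^2m .
\]
So at least $m/2$ of the sets $Y_i$ are $(d-h)$-good. The smallest of these has at most $2|A|/m\le\frac{4(t-1)}{hd}|A|$ vertices.
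\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound on $N(d,t)$ is Observation~\ref{obs:tree}. For the lower bound, we first check that
\begin{equation}\label{eq:concave}
\frac{hd}{4(t-1)}\ge(d/4)^{h/(t-1)}\qquad\text{for }d\ge12t^2\text{ and }1\le h\le t-1 .
\end{equation}
With $x=h/(t-1)$, this says that $\log x+(1-x)\log(d/4)\ge0$. The left-hand side is concave in $x$ and vanishes at $x=1$. At $x=1/(t-1)\le1/2$ it is at least $\frac12\log(3t^2)-\log(t-1)>0$. This proves \eqref{eq:concave}.

By Lemma~\ref{lem:step}, inequality \eqref{eq:concave} and induction on $d$, every $d$-good set has at least
\[
\prod_{j=12t^2}^{d}(j/4)^{1/(t-1)}
\]
vertices, where the product is $1$ if $d<12t^2$. For $d\ge 12t^2$, the geometric mean of $12t^2,\dots,d$ is at least $(d!)^{1/d}\ge d/e$. So the product is at least $(d/11)^{(d-12t^2)/(t-1)}$. If $D$ has minimum out-degree at least $d$, then $V(D)$ is $d$-good, and the lower bound follows.

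The two bounds give $\log N(d,t)=(1+o(1))\frac{d\log d}{t-1}$ whenever $d/t^2\to\infty$. Now suppose that $t\log t=o(\log n)$, and put $d_0:=(t-1)\log n/\log(t\log n)$. Then $d_0/t^2\to\infty$ and $\log d_0=(1+o(1))\log(t\log n)$. So for fixed $\gamma>0$ we have $\log N(\lceil\gamma d_0\rceil,t)=(\gamma+o(1))\log n$. Since $f(n,t)>d$ if and only if $n\ge N(d,t)$, we conclude that $f(n,t)=(1+o(1))d_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

Most of the work is in the upper bound. We cannot afford $t(t-1)$ spanning trees, as the out-degrees may be far below $t^2$. Instead, each ordered pair of potential branch vertices is given a random vertex set of density about $1/t$. These sets overlap, but we choose them using lines in an affine plane so that no edge is used twice. Random vertex classes are a standard tool at logarithmic out-degree; see Alon and Linial~\cite{AL}. The difficulty is to find vertices which are likely to reach one another through such a set. To do so we search backwards from a vertex, and follow the search with an exponential potential like that of Erd\H{o}s and Selfridge~\cite{ES}.

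Let $D$ have $n\ge2t$ vertices and minimum out-degree $\delta\ge10^7t\log(n/t)$. Put $k:=5t$, and choose a prime $q$ with $200k<q\le400k$. Set
\[
p:=\frac1{2q},\qquad\eps:=\frac p{100},\qquad\beta:=1+\eps,\qquad
\Psi(U):=\sum_{v\in U}\beta^{-d_U^+(v)}\quad\text{for }U\subseteq V(D).
\]
We will use that $\beta^{3k}<2$, that $\beta^{k+6/p}<2$, and that $\beta^{-\delta}\le(t/n)^{23}$.

Label the vertices independently, using label $1$ with probability $p$, label $2$ with probability $p$, and label $0$ otherwise. A path is \emph{alternating} if its internal vertices have non-zero labels, and consecutive internal vertices have different labels.

For $w\in B\subseteq V(D)$, the \emph{search in $B$ from $w$} runs as follows. Initially $w$ and its in-neighbours in $B$ are \emph{found}, and $w$ is the \emph{parent} of these in-neighbours. The other vertices of $B$ are \emph{missing}. While there is an untested found vertex $x\ne w$, we choose one, by any rule depending only on the past, and \emph{test} it by revealing its label.
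\begin{itemize}
\item If the parent of $x$ is $w$, the test succeeds when $x$ has label $1$.
\item Otherwise, it succeeds when the label of $x$ is non-zero and differs from that of its parent.
\end{itemize}
When the test succeeds, all missing in-neighbours of $x$ become found, with parent $x$.

Given the past, each test succeeds with probability exactly $p$. Following parents gives an alternating path from any found vertex to $w$. For a missing vertex $v$, let $j(v)$ be the number of its out-neighbours tested so far; all these tests have failed. If $T$ is the set of missing vertices at the end, then
\begin{equation}\label{eq:end}
j(v)=d_B^+(v)-d_T^+(v)\qquad\text{for all }v\in T .
\end{equation}

\begin{lemma}\label{lem:search}
Let $B$ be a non-empty set such that $\Psi(T)\ge\Psi(B)$ for all $T\subseteq B$ with $|T|\ge k$. Then there is $w\in B$ such that, with probability at least $0.999$, the search in $B$ from $w$ ends with fewer than $k$ missing vertices.
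\end{lemma}

\begin{proof}
Give each $v\in B$ the weight $\omega(v):=\beta^{-d_B^+(v)}$. Choose $w$ to maximise the total weight of $w$ and its in-neighbours in $B$, and call this maximum $g$. During the search, let $\rho$ be the total weight of the found vertices, so that initially $\rho=g$. Put
\[
X:=\sum_{v\text{ missing}}\omega(v)\bigl(\beta^{j(v)}-1\bigr)
\qquad\text{and}\qquad
Z:=\sum_{v\text{ missing}}\omega(v)\beta^{2j(v)} .
\]
By \eqref{eq:end}, the final set $T$ satisfies $\Psi(T)=\Psi(B)-\rho+X$. So if $|T|\ge k$, then $X\ge\rho$ at the end. We show that this is unlikely.

Just before a vertex $x$ is tested, let $a_s:=\sum\omega(v)\beta^{sj(v)}$ for $s=0,1,2$, where the sum is over the missing in-neighbours $v$ of $x$. The choice of $w$ gives $a_0\le g$, so $a_1^2\le ga_2$ by the Cauchy--Schwarz inequality.

Put $\kappa:=\eps(1-p)/p\le1/100$. Let $S$ start at $0$, increase by $\eps a_1$ when a test fails, and decrease by $\kappa a_1$ when a test succeeds. Then $S$ is a martingale, and each step has conditional variance $\eps\kappa a_1^2$. A failure increases $X-\kappa\rho$ by $\eps a_1$. A success decreases it by $(a_1-a_0)+\kappa a_0\ge\kappa a_1$. Hence at all times
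\begin{equation}\label{eq:S}
S\ge X-\kappa\rho .
\end{equation}

The expected change of $Z$ in a test is $((1-p)\beta^2-1)a_2\le-pa_2/2$. Initially $Z=\Psi(B)-g$, and always $Z\ge\Psi(B)-\rho$. The search has at most $n$ steps. So for every stopping time $\tau$, summing over the tests up to time $\tau$, we have $\frac p2\,\mathbb E\sum a_2\le\mathbb E[\rho_\tau-g]$. It follows that
\begin{equation}\label{eq:var}
\mathbb E[S_\tau^2]=\eps\kappa\,\mathbb E\sum a_1^2\le\frac{2\eps\kappa}{p}\,g\,\mathbb E[\rho_\tau-g]\le2\cdot10^{-4}\,g\,\mathbb E[\rho_\tau-g].
\end{equation}

For $i\ge0$, let $\tau_i$ be the first time at which $\rho\ge2^{i+1}g$ or the search ends. A test increases $\rho$ by at most $g$, so $\rho_{\tau_i}-g\le2^{i+1}g$. Suppose that the search ends with $X\ge\rho$ and $2^ig\le\rho<2^{i+1}g$. Then it ends at time $\tau_i$, and \eqref{eq:S} gives $S_{\tau_i}\ge0.99\cdot2^ig$. By \eqref{eq:var} and Chebyshev's inequality, this has probability at most $5\cdot10^{-4}\cdot2^{-i}$. Summing over $i\ge0$ completes the proof.
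\end{proof}

\begin{lemma}\label{lem:W}
There is a set $W$ of $k$ vertices such that, for any distinct $u,w\in W$, the following has probability at least $0.99$: there is an alternating path from $u$ to $w$ with no internal vertex in $W$.
\end{lemma}

\begin{proof}
Among all sets of at least $k$ vertices, choose $A$ to minimise $|A|^{20}\Psi(A)$. Comparing $A$ with $V(D)$ gives
\[
\Psi(A)\le k(n/k)^{21}\beta^{-\delta}\le k/4 .
\]
As $(3/2)^{20}>1000$, the choice of $A$ also gives
\begin{equation}\label{eq:small}
\Psi(T)>1000\,\Psi(A)\qquad\text{for all }T\subseteq A\text{ with }k\le|T|\le\tfrac23|A| .
\end{equation}
Any set $U$ with $k\le|U|\le3k$ has $\Psi(U)\ge k\beta^{-3k}>k/2$. In particular $|A|>3k$.

We define sets $A_1\supseteq\dots\supseteq A_{2k}$ and vertices $w_i\in A_i$ as follows. Let $A_1$ minimise $\Psi$ among the subsets of $A$ of size at least $k$. Given $A_i$, let $w_i$ be the vertex provided by Lemma~\ref{lem:search} for $B=A_i$. Then let $A_{i+1}$ minimise $\Psi$ among the subsets of $A_i\setminus\{w_i\}$ of size at least $k$.

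Deleting one vertex multiplies $\Psi$ by at most $\beta$. So, inductively,
\[
\Psi(A_i)\le\beta^{i-1}\Psi(A)\le2\Psi(A)\le k/2 .
\]
Hence $|A_i|>3k$, and the construction can be continued. By \eqref{eq:small} we also have $|A_i|>\frac23|A|$.

A vertex with $d_A^+(v)<k+6/p$ contributes more than $1/2$ to $\Psi(A)$, so there are at most $k/2$ such vertices in $A$. Let $W$ consist of $k$ of the vertices $w_1,\dots,w_{2k}$, each with at least $k+6/p$ out-neighbours in $A$.

Fix distinct $u,w\in W$, say $w=w_i$. Run the search in $A$ from $w$, testing a vertex of $A_i$ whenever possible, and let $T$ be the final set of missing vertices. Restricted to $A_i$, the first part of this process is the search in $A_i$ from $w$. So by Lemma~\ref{lem:search}, with probability at least $0.999$ we have $|T\cap A_i|<k$, in which case
\[
|T|<\tfrac13|A|+k\le\tfrac23|A| .
\]

For each $v\in A$, the quantity which equals $(1-p)^{-j(v)}$ while $v$ is missing, and $0$ once $v$ is found, is a martingale starting at $0$ or $1$. This has two consequences. First, since $\beta\le(1-p)^{-1}$, equation \eqref{eq:end} gives $\mathbb E[\Psi(T)]\le\Psi(A)$. So $\Psi(T)\le1000\,\Psi(A)$ with probability at least $0.999$. Together with \eqref{eq:small}, this shows that $|T|<k$ with probability at least $0.998$. Second, the probability that $u\in T$ and $j(u)\ge6/p$ is at most $(1-p)^{6/p}<0.0025$.

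If $|T|<k$ and $u\in T$, then $j(u)\ge d_A^+(u)-k\ge6/p$. So $u$ is found with probability at least $0.9955$. Finally, the probability that some vertex of $W$ has a non-zero label is at most $2pk<0.005$. If $u$ is found and all vertices of $W$ have label $0$, then the required path exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We begin with the upper bound. Take $W$ from Lemma~\ref{lem:W}, and identify it with a subset of $\mathbb Z_q$. Independently give each vertex of $D$ a uniformly random line $\{(x,\lambda x+\mu):x\in\mathbb Z_q\}$, with slope $\lambda\in\{1,\dots,q-1\}$ and $\mu\in\mathbb Z_q$.

For distinct $u,w\in W$, define the \emph{$(u,w)$-labelling} as follows. A vertex whose line misses the point $(u,w)$ has label $0$. Any other vertex has label $1$ if its slope is at most $(q-1)/2$, and label $2$ if not. Each of these labellings has the distribution considered above. Call $(u,w)$ \emph{linked} if there is a path from $u$ to $w$ which is alternating in the $(u,w)$-labelling and has no internal vertex in $W$. For each linked pair, fix such a path $P_{uw}$.

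These paths are edge-disjoint, because every edge of $P_{uw}$ determines the pair $(u,w)$. There are three cases.
\begin{itemize}
\item An edge with both ends in $W$ is the edge $uw$ itself.
\item An edge with one end in $W$ determines one coordinate of $(u,w)$. The line of its other end contains $(u,w)$ and is parallel to neither axis, so it determines the other coordinate.
\item If neither end is in $W$, then the lines of the two ends have different slopes, and $(u,w)$ is their only common point.
\end{itemize}

By Lemma~\ref{lem:W}, we can choose the lines so that at most $k^2/100$ ordered pairs are not linked. Then at most $k/5$ vertices of $W$ lie in more than $k/10$ such pairs. Choose $t$ of the other vertices of $W$ as branch vertices.

Go through the ordered pairs $(u,w)$ of distinct branch vertices. For each, choose a non-branch vertex $x\in W$ such that $(u,x)$ and $(x,w)$ are linked and neither has been used before. This is possible, as at most $t+k/5+2t<k$ vertices of $W$ are excluded. The walk $P_{ux}P_{xw}$ contains a path from $u$ to $w$ with no branch vertex in its interior. These paths form a strong immersion of $\K_t$.

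We turn to the lower bound. Put $L:=\lceil\log(n/t)\rceil$. A branch vertex has out-degree at least $t-1$, so $f(n,t)\ge t-1$, and we may assume that $L$ is large. If $t<4\sqrt L$, apply Observation~\ref{obs:tree} with $d=\lceil t\sqrt L\rceil$. It gives $\log N(d,t)=O(\sqrt L\log L)$, so $N(d,t)\le n$ and $f(n,t)>t\sqrt L$.

Now suppose that $t\ge4\sqrt L$, and put $s:=\lfloor t/(4\sqrt L)\rfloor$. Take the complete binary tree of depth $L$, and place $s$ vertices at each node. There are fewer than $s2^{L+1}\le n$ vertices. The \emph{spine} of a non-leaf node starts at its right child and then follows left children down to a leaf. Each node lies on at most one spine. Every vertex sends an edge to all vertices at the proper ancestors of its node, and to all vertices on the spine of its node. All out-degrees equal $sL\ge t\sqrt L/8$.

An edge entering the subtree rooted at a node $\nu$ must start at the unique node whose spine passes through $\nu$. So at most $s^2L\le t^2/16$ edges enter this subtree.

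Suppose that this digraph contains an immersion of $\K_t$. Take a deepest node whose subtree contains more than $t/2$ branch vertices. The node itself holds at most $s\le t/4$ of them. So it has a child whose subtree contains exactly $a$ branch vertices, where $t/8<a\le t/2$. At least $a(t-a)>t^2/16$ edge-disjoint paths enter that subtree, a contradiction. Hence $f(n,t)>t\sqrt L/8$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

We have given two constructions with no immersion of $\K_t$. The first has few possible branch vertices which are well connected to one another. The second has too few edges entering some subtree. We expect that, up to a constant factor, one of the two is always optimal.

\begin{conjecture}
For all $t\ge3$ and $n\ge2t$,
\[
f(n,t)=\Theta\left(t\sqrt{\log(n/t)}+\frac{t\log n}{\log(t\log n)}\right).
\]
\end{conjecture}

The lower bound follows from Observation~\ref{obs:tree} and Theorem~\ref{thm:all}. Theorem~\ref{thm:main} gives the upper bound for $n\ge t^t$, and for smaller $n$ Theorem~\ref{thm:all} is within a factor $O(\log t)$ of it. A natural first case is to decide whether $f(t^2,t)=O(t\sqrt{\log t})$.

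The paths given by Edmonds' theorem may pass through branch vertices, so Theorem~\ref{thm:main} does not produce strong immersions. For these, and for fixed $t$, our results place the threshold between orders $\log n/\log\log n$ and $\log n$. We believe that the smaller order is correct.

\begin{conjecture}
For every $t\ge3$ there is $C_t$ such that, for large $n$, every $n$-vertex digraph of minimum out-degree at least $C_t\log n/\log\log n$ contains a strong immersion of $\K_t$.
\end{conjecture}

\begin{thebibliography}{12}

\bibitem{AL}
N.~Alon and N.~Linial, \emph{Cycles of length $0$ modulo $k$ in directed graphs}, J. Combin. Theory Ser. B \textbf{47} (1989), 114--119.

\bibitem{DDFMMS}
M.~DeVos, Z.~Dvo\v{r}\'ak, J.~Fox, J.~McDonald, B.~Mohar, and D.~Scheide, \emph{Minimum degree condition forcing complete graph immersion}, Combinatorica \textbf{34} (2014), 279--298.

\bibitem{DMMS}
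M.~DeVos, J.~McDonald, B.~Mohar, and D.~Scheide, \emph{Immersing complete digraphs}, European J. Combin. \textbf{33} (2012), 1294--1302.

\bibitem{Edmonds}
J.~Edmonds, \emph{Edge-disjoint branchings}, Combinatorial Algorithms (R.~Rustin, ed.), Algorithmics Press, New York, 1973, pp.~91--96.

\bibitem{ES}
P.~Erd\H{o}s and J.~L. Selfridge, \emph{On a combinatorial game}, J. Combin. Theory Ser. A \textbf{14} (1973), 298--301.

\bibitem{GLW}
G.~Gauthier, T.-N. Le, and P.~Wollan, \emph{Forcing clique immersions through chromatic number}, European J. Combin. \textbf{81} (2019), 98--118.

\bibitem{GH}
A.~Gir\~ao and R.~Hancock, \emph{Immersions of directed graphs in tournaments}, arXiv:2305.06204.

\bibitem{GL}
A.~Gir\~ao and S.~Letzter, \emph{Immersion of complete digraphs in Eulerian digraphs}, arXiv:2108.13959.

\bibitem{KOY}
D.~K\"uhn, D.~Osthus, and A.~Young, \emph{A note on complete subdivisions in digraphs of large outdegree}, J. Graph Theory \textbf{57} (2008), 1--6.

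\bibitem{Lochet}
W.~Lochet, \emph{Immersion of transitive tournaments in digraphs with large minimum outdegree}, J. Combin. Theory Ser. B \textbf{134} (2019), 350--353.

\bibitem{Mader}
W.~Mader, \emph{Degree and local connectivity in digraphs}, Combinatorica \textbf{5} (1985), 161--165.

\bibitem{Thomassen}
C.~Thomassen, \emph{Even cycles in directed graphs}, European J. Combin. \textbf{6} (1985), 85--89.

\end{thebibliography}
\end{document}
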